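\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator*{\wlim}{w-lim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\title{Sharp conditions for long-range scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which bounds on the first or second derivatives of a long-range potential guarantee a scattering theory in dimension $d\ge2$. For a nonincreasing function $g$, the bound $|\nabla V(x)|\le g(|x|)$ forces the existence of modified wave operators if and only if $\int^\infty r^2g(r)^2\,dr<\infty$. In that case the Dollard wave operators exist and are complete. For the bound $|\nabla^2V(x)|\le g(|x|)$, we show that the known sufficient condition $\int^\infty rg(r)\,dr<\infty$ is necessary. In our counterexamples the Hamiltonian is purely absolutely continuous, the asymptotic velocity is purely singular, and no choice of modifier gives a wave operator on any nonzero state.
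\end{abstract}
\maketitle

\section{Introduction}

We consider the Schr\"odinger equation
\begin{equation}\label{eqn:main}
i\partial_tu=Hu,\qquad H=-\tfrac12\Delta+V(x),\qquad u(0)=u_0,
\end{equation}
in dimension $d\ge2$. The real potential $V=V_s+V_l$ is the sum of a bounded measurable function $V_s$ and a $C^1$ function $V_l$ such that
\begin{equation}\label{eqn:V-cond}
\lim_{|x|\to\infty}V_l(x)=0,\qquad
\int_0^\infty\sup_{|x|\ge r}\big(|V_s(x)|+|\nabla V_l(x)|\big)\,dr<\infty .
\end{equation}
Under~\eqref{eqn:V-cond} every solution has an asymptotic velocity. We ask what more is needed for scattering solutions to be free waves up to a phase correction.

Each of the following two classical conditions is sufficient:
\begin{gather}
\int_1^\infty r^{1/2}\sup_{|x|\ge r}|\nabla V_l(x)|\,dr<\infty,\label{eqn:old-1}\\
\int_1^\infty r\sup_{|x|\ge r}|\nabla^2V_l(x)|\,dr<\infty.\label{eqn:old-2}
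\end{gather}
We will show that~\eqref{eqn:old-1} can be weakened to a square integrability condition, and that both the new condition and~\eqref{eqn:old-2} are optimal. In particular, the bound $\nabla V=O(|x|^{-1-\mu})$ alone guarantees the existence of modified wave operators exactly when $\mu>1/2$.

\subsection{Background and prior work}

Let $p=-i\nabla_x$. A modified wave operator is a strong limit
\begin{equation}\label{eqn:WO}
\slim_{t\to\infty}e^{itH}e^{-iS(t,p)}
\end{equation}
for some real function $S$. It is complete if its range is $\mathcal H_c$, the orthogonal complement of the eigenfunctions of $H$. The simplest choice is that of Dollard~\cite{Do}:
\begin{equation}\label{eqn:Dollard}
U_D(t)=\exp\Big(-\tfrac i2t|p|^2-i\int_0^tV_l(sp)\,ds\Big).
\end{equation}
For slower decay, existence was proved by Buslaev and Matveev~\cite{BM} and by H\"ormander~\cite{H1}. For power bounds $|\partial^\alpha V|\lesssim|x|^{-m(|\alpha|)}$, the key hypothesis of~\cite{H1} is $m(1)+m(3)>4$.

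Completeness has been proved by both stationary and time-dependent methods; see~\cite{En}, \cite[Chapter~XXX]{H2} and~\cite{Si}, and see~\cite{IS} for a recent treatment of $C^2$ potentials. The integral conditions above are those of Derezi\'nski and G\'erard~\cite[Chapters~3 and~4]{DG}. They obtain complete wave operators under~\eqref{eqn:old-1} with the modifier~\eqref{eqn:Dollard}, and under~\eqref{eqn:old-2} with a solution of a Hamilton--Jacobi equation.

Much less is needed for the convergence of observables, a point of view that goes back to Lavine~\cite{La} and to Amrein, Martin and Misra~\cite{AMM}. Under~\eqref{eqn:V-cond} alone, $e^{itH}(x/t)e^{-itH}$ converges to a vector $P^+$ of commuting self-adjoint operators, the asymptotic velocity (see Theorem~\ref{thm:velocity}). This leaves a gap between the potentials that have an asymptotic velocity and those known to have wave operators.

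Yafaev~\cite{Y2} showed that \emph{completeness} can fail when the derivative bounds are relaxed. In his examples the wave operators exist, but there are additional channels that propagate near a subspace. We know of no earlier potential satisfying~\eqref{eqn:V-cond} for which \emph{existence} fails for every choice of $S$.

\subsection{Main results}

Throughout, $g:[0,\infty)\to[0,\infty)$ is nonincreasing. We consider only $t\to+\infty$, since complex conjugation reverses time.

\begin{theorem}\label{thm:Dollard}
Suppose that~\eqref{eqn:V-cond} holds and that $|\nabla V_l(x)|\le g(|x|)$, where
\begin{equation}\label{eqn:new}
\int_1^\infty r^2g(r)^2\,dr<\infty .
\end{equation}
Then $\Omega_D=\slim_{t\to\infty}e^{itH}U_D(t)$ exists, and its range is $\mathcal H_c$.
\end{theorem}

We say that $P^+$ is \emph{purely singular} if its joint spectral measure in every state is singular with respect to Lebesgue measure on $\R^d$.

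\begin{theorem}\label{thm:first}
Suppose that $\int_1^\infty r^2g(r)^2\,dr=\infty$. Then there is a smooth potential $V=V_l\ge0$ satisfying~\eqref{eqn:V-cond} and
\begin{equation}\label{eqn:symbol}
|\nabla V(x)|\le g(|x|),\qquad \partial^\alpha V(x)=o\big(|x|^{-1-|\alpha|/2}\big)\quad\text{for all }\alpha,
\end{equation}
for which $P^+$ is purely singular.
\end{theorem}

\begin{theorem}\label{thm:second}
Suppose that $\int_1^\infty rg(r)\,dr=\infty$. Then there is a smooth potential $V=V_l\ge0$ satisfying~\eqref{eqn:V-cond} and $|\nabla^2V(x)|\le g(|x|)$, for which $P^+$ is purely singular.
\end{theorem}

A singular asymptotic velocity rules out all modifiers at once.

\begin{corollary}\label{cor:no-WO}
For the potentials constructed in Theorems~\ref{thm:first} and~\ref{thm:second}, $H$ is purely absolutely continuous, and
\begin{equation}\label{eqn:weak-zero}
\wlim_{t\to\infty}e^{itH}e^{-iS(t,p)}=0
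\end{equation}
for every real measurable $S$. Thus the limit~\eqref{eqn:WO} exists on no nonzero vector. Moreover, no nonzero solution of~\eqref{eqn:main} has the form
\begin{equation}\label{eqn:position-form}
u(t,x)=t^{-d/2}e^{i\Theta(t,x)}a(x/t)+o_{L^2}(1)
\end{equation}
with $\Theta$ real and $a\in L^2$.
\end{corollary}

\begin{remark}
If $\int^\infty r^{1/2}g\,dr<\infty$, then $g\lesssim r^{-3/2}$ by monotonicity, and so~\eqref{eqn:new} holds. Theorem~\ref{thm:Dollard} therefore contains the result under~\eqref{eqn:old-1}. For $g(r)=r^{-3/2}(\log r)^{-\sigma}$ at infinity, \eqref{eqn:old-1} requires $\sigma>1$, whereas the true threshold is $\sigma>1/2$.
\end{remark}

\begin{remark}
The potential of Theorem~\ref{thm:first} has $m(k)=1+k/2$, so that $m(1)+m(3)=4$. Hence H\"ormander's inequality cannot be relaxed to include equality. The last statement of Corollary~\ref{cor:no-WO} also excludes position-dependent modifiers of the type introduced in~\cite{Y1}.
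\end{remark}

\subsection{Sketch of the proof}

The argument has three parts.

\subsubsection{Step 1. Reduce to an exterior potential}
In Section~\ref{sec:exterior} we show that, on compact sets of nonzero velocities, $V$ may be replaced by a time-dependent potential whose gradient decays uniformly in space. For such a potential the growth of $\norm{(x-tp)u}$ is easy to control. This scheme is taken from~\cite{Si,DG}; see also~\cite{SSW}. We include the proof of the reduction, which rests on a propagation estimate of Sigal--Soffer~\cite{SS} and Graf~\cite{Gr}.

\subsubsection{Step 2. Estimate the error as a quadratic form}
Cook's method bounds the error in the Dollard dynamics in norm, and leads to~\eqref{eqn:old-1}. In Section~\ref{sec:Dollard} we instead pair the exact and the approximate solution, and put one factor of $x-tp$ on each. This is in the spirit of Kato's smooth perturbation theory~\cite{Ka}. The resulting bound is quadratic in the force.

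\subsubsection{Step 3. Modulate the velocity distribution}
Consider a layer at radius $r$, of height $\varepsilon/r$, that oscillates with angular frequency $\sqrt r$. In Section~\ref{sec:first} we show that it leaves an oscillation of relative size $\varepsilon$ in the final velocity distribution. After many layers, the distribution resembles a Riesz product. We adapt the classical argument of Zygmund~\cite{Zy} and Peyri\`ere~\cite{Pe} to prove that it is singular when $\sum\varepsilon_j^2=\infty$.

Under a second derivative bound, many layers can act at the same angular frequency, and their effects add linearly. This gives Theorem~\ref{thm:second} in Section~\ref{sec:second}. Corollary~\ref{cor:no-WO} is proved in Section~\ref{sec:no-WO}.

\section{Notation and preliminary results}

\subsection{Notation}

\subsubsection{Norms and constants}
We write $\norm{\cdot}$ for the $L^2(\R^d)$ norm. The inner product is antilinear in its first argument, and the Fourier transform is unitary. An \emph{annulus} is a set $K=\{c\le|y|\le c^{-1}\}$ with $0<c<1$. Unless we say otherwise, implicit constants may depend on the potential, the annulus, fixed cutoffs and the solution. They never depend on time or on the index of a layer.

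\subsubsection{Profiles}
For $t\ge1$, the \emph{profile} $v$ of a function $u$ is defined by the unitary change of variables
\[
u(t,x)=(it)^{-d/2}e^{i|x|^2/2t}\,v(t,x/t).
\]
Equation~\eqref{eqn:main} becomes
\begin{equation}\label{eqn:profile}
i\partial_tv=-\frac1{2t^2}\Delta v+V(ty)v .
\end{equation}
The operator $tp-x$ becomes $-i\nabla$, and $p$ becomes $p_t=y-it^{-1}\nabla$. We set
\[
\norm{z}_t=\norm z+\norm{p_tz},\qquad M_t=e^{-i\Delta/2t}.
\]
Thus $\norm{v(t)}_t$ is equivalent to $\norm{u(t)}_{H^1}$. The explicit kernel of the free propagator gives
\begin{equation}\label{eqn:Fourier}
\hat u(t,\xi)=e^{-it|\xi|^2/2}\,(M_t^{-1}v(t))(\xi).
\end{equation}

\subsubsection{Exterior potentials}
Let $K$ be an annulus. An \emph{exterior potential} for $K$ is a real function $W(t,y)$, defined for $t\ge1$, with the following properties:
\begin{itemize}
\item $W$ and $\nabla W$ are continuous, and bounded on bounded time intervals;
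\item $W(t,y)=V_l(ty)$ for $y$ in a fixed neighborhood of $K$;
\item the function $h(t)=\norm{\nabla W(t)}_{L^\infty}$ satisfies $\int_1^\infty t^{-1}h(t)\,dt<\infty$.
\end{itemize}
An \emph{exterior solution} is an $L^2$ solution of
\begin{equation}\label{eqn:exterior}
i\partial_tw=-\frac1{2t^2}\Delta w+W(t,y)w ,
\end{equation}
and $T(t,s)$ denotes the unitary propagator of this equation. We put $G(t)=1+\int_1^th$. By Fubini's theorem,
\begin{equation}\label{eqn:G-tail}
\int_t^\infty\frac{G(\tau)}{\tau^2}\,d\tau=\frac{G(t)}t+\int_t^\infty\frac{h(\tau)}\tau\,d\tau .
\end{equation}
This quantity is finite, and hence tends to zero as $t\to\infty$.

\subsection{Preliminary results}

We quote the following theorem from~\cite[Section~4.4]{DG}.

\begin{theorem}\label{thm:velocity}
Assume~\eqref{eqn:V-cond}. There is a vector $P^+$ of commuting self-adjoint operators on $L^2(\R^d)$ such that
\[
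f(P^+)=\slim_{t\to\infty}e^{itH}f(x/t)e^{-itH}\qquad\text{for all }f\in C_0(\R^d).
\]
Moreover, $\mathbf 1_{\{0\}}(P^+)$ is the projection onto the closed span of the eigenfunctions of $H$.
\end{theorem}

Let $\mu_{u_0}$ be the spectral measure of $P^+$ in the state $u_0$. Its total mass is $\norm{u_0}^2$, so $|v(t)|^2dy\to\mu_{u_0}$ against all bounded continuous functions.

\begin{lemma}\label{lem:basic}
Let $w$ be an exterior solution, and let $m$ be Lipschitz with compact support. The measures $|w(t)|^2dy$ converge vaguely to a finite measure $\nu_w$, and $\sup_t\norm{w(t)}_t\le C_W\inf_t\norm{w(t)}_t$. If $w(s)\in H^1$, then for $t\ge s$
\begin{gather}
\norm{\nabla w(t)}\le\norm{\nabla w(s)}+\norm w\int_s^th(\tau)\,d\tau,\label{eqn:growth}\\
\Big|\int m\,d\nu_w-\int m|w(t)|^2\,dy\Big|\le\norm{\nabla m}_{L^\infty}\norm w\int_t^\infty\frac{\norm{\nabla w(\tau)}}{\tau^2}\,d\tau .\label{eqn:transport}
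\end{gather}
Finally, every $z\in H^1$ satisfies
\begin{equation}\label{eqn:M}
\norm{(M_t^{\pm1}-1)z}\le\frac{\norm{\nabla z}}{\sqrt t},\qquad
\Big|\int m\big(|M_t^{-1}z|^2-|z|^2\big)dy\Big|\le\frac{\norm{\nabla m}_{L^\infty}\norm z\norm{\nabla z}}t .
\end{equation}
\end{lemma}

\begin{proof}
The operators $\nabla$ and $p_t$ commute with $i\partial_t+\Delta/2t^2$. Their commutators with $W$ have norms at most $h(t)$ and $h(t)/t$, respectively. Duhamel's formula gives~\eqref{eqn:growth} and the bound on $\norm{w(t)}_t$.

For $H^1$ data, the continuity equation reads
\[
\frac d{dt}\int m|w|^2\,dy=t^{-2}\int\nabla m\cdot\im(\bar w\nabla w)\,dy .
\]
The right side is integrable in time by~\eqref{eqn:G-tail} and~\eqref{eqn:growth}. This proves the existence of $\nu_w$ and~\eqref{eqn:transport}. Existence for $L^2$ data follows by density.

The first bound in~\eqref{eqn:M} follows from $|e^{i\theta}-1|\le\sqrt{2|\theta|}$. The second follows by applying the continuity equation to the free solution $\tau\mapsto M_\tau M_t^{-1}z$ on $[t,\infty)$.
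\end{proof}

The maps $w(1)\mapsto\nu_w$ and $u_0\mapsto\mu_{u_0}$ are continuous from $L^2$ to the total variation norm, because $\norm{|z|^2-|z'|^2}_{L^1}\le(\norm z+\norm{z'})\norm{z-z'}$. This justifies the density arguments below.

We also need the virial identity. Let $\phi$ be real and smooth, zero near the origin, and of the form $c_1|y|+c_2$ for large $|y|$. Define
\[
A_\phi(t)=\phi-\frac i{2t}\big(2\nabla\phi\cdot\nabla+\Delta\phi\big)
=\phi-y\cdot\nabla\phi+\tfrac12(\nabla\phi\cdot p_t+p_t\cdot\nabla\phi).
\]
The second expression shows that $\norm{A_\phi(t)z}\lesssim\norm z_t$.

\begin{lemma}\label{lem:virial}
For $k=1,2$, let $z_k$ be the profile of a solution in $C_tH^1_x$ of a Schr\"odinger equation with a bounded real potential $W_k(t,x/t)$. Then
\begin{equation}\label{eqn:virial}
\begin{split}
\frac d{dt}\langle z_1,A_\phi z_2\rangle={}&\frac1{t^3}\int\nabla\bar z_1\cdot(\nabla^2\phi)\nabla z_2\,dy-\frac1{4t^3}\langle z_1,(\Delta^2\phi)z_2\rangle\\
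&+i\langle W_1z_1,A_\phi z_2\rangle-i\langle A_\phi z_1,W_2z_2\rangle .
\end{split}
\end{equation}
If $W_1$ and $W_2$ agree on $\supp\phi$ with a Lipschitz function $W$, then the second line equals $-t^{-1}\langle z_1,(\nabla\phi\cdot\nabla W)z_2\rangle$.
\end{lemma}

\begin{proof}
Let $D=\partial_t+i[-\Delta/2t^2,\,\cdot\,]$ and $B=i[-\Delta/2,\phi]$, so that $A_\phi=\phi+t^{-1}B$. The term $D\phi=t^{-2}B$ cancels the derivative of the factor $t^{-1}$. Therefore
\[
DA_\phi=t^{-3}\,i[-\Delta/2,B]=t^{-3}\big(-\nabla\cdot(\nabla^2\phi)\nabla-\tfrac14\Delta^2\phi\big).
\]
We also have $i[W,A_\phi]=-t^{-1}\nabla\phi\cdot\nabla W$. Since $(\nabla^2\phi)y$ has compact support, every form in~\eqref{eqn:virial} is bounded in the norm $\norm\cdot_t$. The computation is therefore justified by mollifying in $x$, with $W_kz_k$ treated as an $L^2$ forcing term.
\end{proof}

\section{Comparison with the exterior dynamics}\label{sec:exterior}

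Assume~\eqref{eqn:V-cond}, and let $W$ be an exterior potential for an annulus $K$. Fix a real function $\chi\in C_c^\infty(\R^d\setminus\{0\})$ that equals $1$ near $K$ and is supported in the neighborhood on which $W(t,y)=V_l(ty)$.

\begin{proposition}\label{prop:compare}
Let $v$ denote the profile of $e^{-itH}u_0$.
\begin{enumerate}
\item For every $u_0\in H^2$ there is an exterior solution $w$ with $\norm{v(t)-w(t)}_{L^2(K)}\to0$. In particular, $\mu_{u_0}=\nu_w$ in the interior of $K$.
\item For every exterior solution $w$ there is $u_0\in L^2$ with $\norm{v(t)-\chi w(t)}\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with a propagation estimate. Let $z$ solve either~\eqref{eqn:profile} or~\eqref{eqn:exterior}. Choose $\phi$ in Lemma~\ref{lem:virial} to be radial and convex, with $\nabla^2\phi\ge I$ on $\supp\chi$, and take $z_1=z_2=z$. Since $\phi$ vanishes near the origin, the potential terms are bounded by a constant times
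\[
\Big(\frac{h(t)}t+\sup_{|x|\ge c't}\big(|V_s|+|\nabla V_l|\big)\Big)\norm{z}_t^2
\]
for some $c'>0$. The coefficient is integrable in time, so
\begin{equation}\label{eqn:Graf}
\int_1^\infty t^{-3}\norm{\nabla z(t)}^2_{L^2(\supp\chi)}\,dt\lesssim\sup_t\norm{z(t)}_t^2 ,
\end{equation}
with a constant independent of $z$.

Now let $u_0\in H^2$ and $A=A_\chi$. Since $V$ is bounded, $e^{-itH}u_0$ is bounded in $H^2$. Hence $\norm{v(t)}_t+\norm{A(t)v(t)}_t\lesssim1$. Given $s<t$, let $z$ be the exterior solution with
\[
z(t)=A(t)v(t)-T(t,s)A(s)v(s).
\]
By Lemma~\ref{lem:basic}, $\sup_\tau\norm{z(\tau)}_\tau\lesssim1$ uniformly in $s$ and $t$. Moreover,
\[
\norm{z(t)}^2=\langle z(t),A(t)v(t)\rangle-\langle z(s),A(s)v(s)\rangle .
\]
We compute this difference by~\eqref{eqn:virial}, noting that the two potentials differ on $\supp\chi$ only by $V_s$. The Cauchy--Schwarz inequality and~\eqref{eqn:Graf} for $z$ give
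\[
\norm{z(t)}^2\lesssim\Big(\int_s^\infty\tau^{-3}\norm{\nabla v}^2_{L^2(\supp\chi)}d\tau\Big)^{1/2}+s^{-2}+\int_s^\infty\sup_{|x|\ge c'\tau}\big(|V_s|+|\nabla V_l|\big)\,d\tau .
\]
The right side tends to zero as $s\to\infty$, by~\eqref{eqn:Graf} for $v$. Thus $T(1,t)A(t)v(t)$ converges, and we take its limit as $w(1)$. Since $Av=v$ on $K$, this proves (1).

For (2), it suffices by density to treat $w(1)\in H^1$. We have
\[
\Big(i\partial_t+\frac\Delta{2t^2}-V(ty)\Big)(\chi w)=\frac1{t^2}\Big(\nabla\chi\cdot\nabla w+\tfrac12(\Delta\chi)w\Big)-V_s(ty)\chi w .
\]
The right side belongs to $L^1_tL^2_y$ by~\eqref{eqn:V-cond}, \eqref{eqn:G-tail} and~\eqref{eqn:growth}. Cook's argument gives the required solution.
\end{proof}

\section{Existence and completeness of the Dollard wave operator}\label{sec:Dollard}

Theorem~\ref{thm:Dollard} will follow from the corresponding statement for exterior solutions.

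\begin{proposition}\label{prop:unitary}
Let $W$ be an exterior potential with $\int_1^\infty h(t)^2dt<\infty$, and let $\Phi(t)=\int_1^tW(\tau)\,d\tau$. Then $G(t)=o(\sqrt t)$, and $Z(t)=e^{i\Phi(t)}T(t,1)$ converges strongly to a unitary operator.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:Dollard} (assuming Proposition~\ref{prop:unitary})]
Given $K=\{c\le|y|\le c^{-1}\}$, choose a smooth cutoff $\tilde\chi$ that equals $1$ near $K$ and is supported in $\{c/2\le|y|\le2/c\}$. Set
\[
W(t,y)=V_l(te_1)+\tilde\chi(y)\big(V_l(ty)-V_l(te_1)\big),\qquad e_1=(1,0,\dots,0).
\]
Since $d\ge2$, each point of the larger annulus is joined to $e_1$ within that annulus by a path of bounded length. Hence $h(t)\lesssim t\,g(ct/2)$, which is square integrable by~\eqref{eqn:new}. So $W$ is an exterior potential, and Proposition~\ref{prop:unitary} applies.

Let $\Phi_0(t,y)=\int_0^tV_l(sy)\,ds$. Near $K$, the difference $\Phi_0-\Phi$ is a $C^1$ function independent of $t$. By~\eqref{eqn:Fourier}, the profile of $U_D(t)u_+$ is $M_te^{-i\Phi_0(t)}\hat u_+$. If $\hat u_+$ is smooth and supported in $K$, then~\eqref{eqn:M} gives
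\[
\norm{(M_t-1)e^{-i\Phi_0(t)}\hat u_+}\lesssim t^{-1/2}G(t)\to0 .
\]
Since $K$ is arbitrary, the left side tends to zero for all $u_+\in L^2$. Therefore $e^{itH}U_D(t)u_+\to u_0$ if and only if
\begin{equation}\label{eqn:profile-limit}
e^{i\Phi_0(t)}v(t)\to\hat u_+\quad\text{in }L^2 .
\end{equation}

Suppose that $\supp\hat u_+\subset K$. The limit in Proposition~\ref{prop:unitary} is surjective, so there is an exterior solution with $\norm{w(t)-e^{-i\Phi_0(t)}\hat u_+}\to0$. Part (2) of Proposition~\ref{prop:compare} then gives $u_0$ satisfying~\eqref{eqn:profile-limit}. By density, $\Omega_D$ exists. If $u_0=\Omega_Du_+$, then $\mu_{u_0}=|\hat u_+|^2dy$ has no atom at the origin. So $u_0\in\mathcal H_c$ by Theorem~\ref{thm:velocity}.

Conversely, part (1) of Proposition~\ref{prop:compare} and Proposition~\ref{prop:unitary} show that $e^{i\Phi_0(t)}v(t)$ converges in $L^2(K)$ for every annulus $K$. This holds first for $u_0\in H^2$, and then for all $u_0\in L^2$. If $u_0\in\mathcal H_c$, then $\mu_{u_0}(\{0\})=0$. Hence $\limsup_{t\to\infty}\norm{v(t)}_{L^2(\R^d\setminus K)}$ tends to zero as $K$ increases to $\R^d\setminus\{0\}$. Thus~\eqref{eqn:profile-limit} holds for some $u_+$, and $u_0=\Omega_Du_+$.
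\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unitary}]
By Hardy's inequality, $R(s)=\int_s^\infty\tau^{-2}G(\tau)^2\,d\tau$ is finite, and so $R(s)\to0$. Since $G$ is nondecreasing, $G(s)^2/s\le R(s)$. This proves the first claim.

Let $\norm z=1$ and $\norm{\nabla z}\le CG(s)$ with $C\ge1$. For $\tau\ge s$, put
\[
w(\tau)=T(\tau,s)z,\qquad \tilde w(\tau)=e^{-i(\Phi(\tau)-\Phi(s))}z .
\]
Both functions have norm one, and both gradients have norm at most $\norm{\nabla z}+\int_s^\tau h\le CG(\tau)$. The potential cancels in the derivative of their inner product:
\[
\frac d{d\tau}\langle\tilde w,w\rangle=-\frac i{2\tau^2}\langle\nabla\tilde w,\nabla w\rangle .
\]
Since $\langle\tilde w(s),w(s)\rangle=1$, we conclude that
\begin{equation}\label{eqn:quadratic}
\norm{w(t)-\tilde w(t)}^2=2-2\operatorname{Re}\langle\tilde w(t),w(t)\rangle\le C^2R(s)\qquad(t\ge s).
\end{equation}

Now fix a unit vector $z_1\in H^1$ and take $C=1+\norm{\nabla z_1}$. Both $z=T(s,1)z_1$ and $z=e^{-i\Phi(s)}z_1$ satisfy $\norm{\nabla z}\le CG(s)$. For these two choices, the left side of~\eqref{eqn:quadratic} equals
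\[
\norm{Z(t)z_1-Z(s)z_1}^2\qquad\text{and}\qquad\norm{Z(t)^*z_1-Z(s)^*z_1}^2,
\]
respectively. Hence the unitary operators $Z(t)$ and $Z(t)^*$ both converge strongly, and their limits are inverse to each other.
\end{proof}

\section{Singular asymptotic velocity under a first derivative bound}\label{sec:first}

\subsection{The potential}

Assume that $\int_1^\infty r^2g^2\,dr=\infty$. Since $g$ is nonincreasing, the numbers
\[
q_n=\min\{1,\,2^{3n/2}g(2^{n+1})\}
\]
satisfy $\sum q_n^2=\infty$. For each $N=1,2,\dots$, this sum diverges over some residue class modulo $N$. Choose a finite subset of that class on which $\sum q_n^2\ge N^2$, lying at least $N$ beyond all indices chosen before. List all the chosen indices as $n_1<n_2<\cdots$. If $n_j$ was chosen at stage $N$, set
\[
r_j=2^{n_j},\qquad\lambda_j=\sqrt{r_j},\qquad\varepsilon_j=c_0\,q_{n_j}/N,
\]
where $c_0>0$ is a small constant. Then
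\begin{equation}\label{eqn:params}
\varepsilon_j\to0,\qquad\frac{\lambda_{j+1}}{\lambda_j}\to\infty,\qquad s_n:=\sum_{j\le n}\varepsilon_j^2\to\infty .
\end{equation}

Fix $\eta\in C_c^\infty((1,2))$ with $\eta\ge0$ and $\int\eta(\sigma)\,d\sigma/\sigma=1$. Let $\omega(x)=x_1/|x|$, and define
\begin{equation}\label{eqn:V-first}
V(x)=\sum_j\frac{\varepsilon_j}{r_j}\,\eta\Big(\frac{|x|}{r_j}\Big)\big(1+\cos\lambda_j\omega(x)\big).
\end{equation}
The terms have disjoint supports, and on the $j$th support $|\partial^\alpha V|\le C_\alpha\varepsilon_jr_j^{-1-|\alpha|/2}$. Thus~\eqref{eqn:V-cond} and~\eqref{eqn:symbol} hold if $c_0$ is small enough.

Fix an annulus $K$ and a cutoff $\tilde\chi\in C_c^\infty(\R^d\setminus\{0\})$ that equals $1$ near $K$. Let $W(t,y)=\tilde\chi(y)V(ty)$. The $j$th term of $W$ vanishes unless
\[
t\in I_j=[t_j^-,t_j^+]:=[r_j/C_0,\,C_0r_j],
\]
where $C_0$ depends only on $\tilde\chi$. Its gradient is $O(\varepsilon_j\lambda_j/r_j)$. Hence $W$ is an exterior potential, and $G(t)\lesssim\sqrt t$. We fix $j_0$ so that, for $j\ge j_0$, the interval $I_j$ lies in $[1,\infty)$ and is disjoint from all the others.

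The errors will be measured by
\[
\gamma_j=\frac1{\lambda_j}\Big(1+\sum_{k<j}\varepsilon_k\lambda_k\Big),\qquad
\delta_j=\gamma_j+\varepsilon_j^2+\sum_{k>j}(\varepsilon_j+\varepsilon_k)\frac{\lambda_j}{\lambda_k}.
\]
Note that $\lambda_j^{-1}\le\gamma_j\lesssim1$. By~\eqref{eqn:params}, the numbers $\rho_j=\sum_{k\ne j}\min\{\lambda_j/\lambda_k,\lambda_k/\lambda_j\}$ tend to zero. Using $2\varepsilon_j\varepsilon_k\le\varepsilon_j^2+\varepsilon_k^2$ and $\sum_{j\le n<k}\lambda_j/\lambda_k\lesssim1$, we obtain
\begin{equation}\label{eqn:errors}
\sum_{j\le n}\varepsilon_j\delta_j\lesssim1+\sum_{j\le n}\varepsilon_j^2(\rho_j+\varepsilon_j)=o(s_n).
\end{equation}

The leading effect of a layer is described by the function
\begin{equation}\label{eqn:b}
b(y)=-\int_0^\infty\eta(\tau|y|)\sin\frac{|\nabla\omega(y)|^2}{2\tau}\,d\tau
=-\frac1{|y|}\int_1^2\eta(\sigma)\sin\frac{1-\omega(y)^2}{2\sigma|y|}\,d\sigma .
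\end{equation}
It is real analytic on the connected set $\R^d\setminus\{0\}$, and it is negative at large $y$ off the axis $\R e_1$. So $b\ne0$ almost everywhere.

Finally, let $K_0$ be a compact subset of the interior of $K$ that does not meet $\R e_1$. Then $|\nabla\omega|$ is bounded below on $K_0$.

\begin{proposition}\label{prop:layer}
Let $w$ be an exterior solution with $w(1)\in H^1$, and let $j\ge j_0$. Let $f$ be a real Lipschitz function supported in $K_0$, with $|f|\le1$ and $|\nabla f|\le C_1\gamma_j\lambda_j$. Then
\[
\Big|\int f\,\big(\cos\lambda_j\omega-\varepsilon_jb\big)\,d\nu_w\Big|\lesssim\delta_j .
\]
The implicit constant depends on $C_1$, but not otherwise on $f$ or $j$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:first}}

Assume Proposition~\ref{prop:layer}, and let $w(1)\in H^1$. Fix a smooth function $\zeta$ supported in $K_0$, with $0\le\zeta\le1$. Set
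\[
X_j=\cos\lambda_j\omega-\varepsilon_jb,\qquad S_k=\sum_{j_0\le j\le k}\varepsilon_jX_j,\qquad S_{j_0-1}=0 .
\]
Take $n$ so large that $s_n\ge1$, and let $F(S)=(s_n+S^2)^{1/2}$. Then $|F'|\le1$ and $0\le F''\le s_n^{-1/2}$. On $K_0$, Taylor's formula gives
\begin{equation}\label{eqn:Taylor}
F(S_k)\le F(S_{k-1})+\varepsilon_kF'(S_{k-1})X_k+C\varepsilon_k^2s_n^{-1/2}.
\end{equation}
The function $f=\zeta F'(S_{k-1})$ satisfies $|f|\le1$ and
\[
|\nabla f|\lesssim1+\sum_{j<k}\varepsilon_j\lambda_j=\gamma_k\lambda_k .
\]
So Proposition~\ref{prop:layer} applies to it, with $C_1$ independent of $k$ and $n$. Integrate~\eqref{eqn:Taylor} against $\zeta\,d\nu_w$ and sum over $j_0\le k\le n$. By~\eqref{eqn:errors},
\[
\int|S_n|\,\zeta\,d\nu_w\le\int F(S_n)\,\zeta\,d\nu_w\lesssim\sqrt{s_n}+\sum_{k\le n}\varepsilon_k\delta_k=o(s_n).
\]
Consequently,
\begin{equation}\label{eqn:two-limits}
Y_n:=\frac1{s_n}\sum_{j_0\le j\le n}\varepsilon_j\cos\lambda_j\omega\longrightarrow b\qquad\text{in }L^1(\zeta\,d\nu_w).
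\end{equation}

For Lebesgue measure, one integration by parts gives $|\int f\cos\lambda_j\omega\,dy|\lesssim\gamma_j$ for the same class of functions $f$. We may therefore repeat the argument with $b$ replaced by zero, and we find that $Y_n\to0$ in $L^1(\zeta\,dy)$.

Pass to a subsequence along which both limits hold almost everywhere. Then $\zeta\,d\nu_w$ is carried by the set $\{\zeta>0,\ Y_n\to b\}$. This set has Lebesgue measure zero, because $b\ne0$ almost everywhere.

Since $K_0$ and $\zeta$ are arbitrary and $\R e_1$ is a null set, $\nu_w$ is singular in the interior of $K$. Singularity is preserved under limits in total variation, so this holds for every exterior solution. By part (1) of Proposition~\ref{prop:compare}, $\mu_{u_0}$ is singular in the interior of every annulus when $u_0\in H^2$. Hence it is singular on $\R^d$. By density, the same is true for all $u_0\in L^2$. \qed

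\subsection{The effect of a single layer}

It remains to prove Proposition~\ref{prop:layer}. We modify $\omega$ away from $\supp\tilde\chi$ so that it belongs to $C_c^\infty(\R^d)$.

\begin{lemma}\label{lem:osc}
Let $\lambda\ge1$ and $z\in H^1$. If $t\ge\lambda^2/C_0$ and $k\in\{0,\pm1\}$, then
\begin{equation}\label{eqn:WKB}
\big\lVert M_t^{-1}(e^{ik\lambda\omega}z)-e^{-ik^2\lambda^2|\nabla\omega|^2/2t}e^{ik\lambda\omega}z\big\rVert\lesssim\lambda^{-1}\norm z_{H^1}.
\end{equation}
If $f$ is Lipschitz and supported in $K_0$, then
\begin{equation}\label{eqn:osc}
\Big|\int f\,e^{i\lambda\omega}|z|^2\,dy\Big|\lesssim\lambda^{-1}\norm z\big(\norm f_{L^\infty}\norm z_{H^1}+\norm{\nabla f}_{L^\infty}\norm z\big).
\end{equation}
\end{lemma}

\begin{proof}
The bound~\eqref{eqn:osc} follows from one integration by parts in the direction of $\nabla\omega$.

For~\eqref{eqn:WKB}, let $z_\lambda$ be the projection of $z$ to frequencies at most $\lambda$. Then $\norm{z-z_\lambda}\le\lambda^{-1}\norm{\nabla z}$ and $\norm{z_\lambda}_{H^2}\lesssim\lambda\norm z_{H^1}$. For $0\le s\le1/t$, put $B(s)=e^{-isk^2\lambda^2|\nabla\omega|^2/2}z_\lambda$. We compute
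\[
\big(i\partial_s+\tfrac12\Delta\big)\big(e^{ik\lambda\omega}B\big)=e^{ik\lambda\omega}\Big(ik\lambda\nabla\omega\cdot\nabla B+\tfrac i2k\lambda(\Delta\omega)B+\tfrac12\Delta B\Big).
\]
Since $s\lambda^2\le C_0$, the right side has norm $O(\lambda\norm z_{H^1})$. Now apply Duhamel's formula on $[0,1/t]$, an interval of length $O(\lambda^{-2})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:layer}]
We drop the index $j$ from $\varepsilon$, $r$, $\lambda$ and $\gamma$. Let
\[
m=f\cos\lambda\omega,\qquad N(t)=\int m\,|M_t^{-1}w(t)|^2\,dy .
\]
Since $i\partial_t(M_t^{-1}w)=M_t^{-1}Ww$, we have
\begin{equation}\label{eqn:N-prime}
N'(t)=-2\im\big\langle M_t^{-1}Ww,\;m\,M_t^{-1}w\big\rangle .
\end{equation}
By~\eqref{eqn:growth},
\begin{equation}\label{eqn:H1-layer}
\norm{w(t_j^-)}_{H^1}\lesssim\gamma\lambda,\qquad\norm{w(t)}_{H^1}\lesssim(\gamma+\varepsilon)\lambda\quad\text{for }t\in I_j .
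\end{equation}

\emph{Before the layer.} The first bound in~\eqref{eqn:M}, together with~\eqref{eqn:osc} and~\eqref{eqn:H1-layer}, gives
\begin{equation}\label{eqn:before}
|N(t_j^-)|\lesssim\gamma .
\end{equation}

\emph{Inside the layer.} Let $t\in I_j$, and write $\eta_t=\eta(t|y|/r)$ and $\theta_t=r|\nabla\omega|^2/2t$. The functions $\tilde\chi\eta_t$ and $\theta_t$ are bounded with all their derivatives, uniformly in $t$ and $j$. Expanding the cosine in $W$ into exponentials and using~\eqref{eqn:WKB}, we get
\begin{align*}
M_t^{-1}Ww&=\frac\varepsilon r\Big(\tilde\chi\eta_t\big(1+e^{-i\theta_t}\cos\lambda\omega\big)w+O_{L^2}(\gamma+\varepsilon)\Big),\\
M_t^{-1}w&=w+O_{L^2}(\gamma+\varepsilon).
\end{align*}
We insert these formulas into~\eqref{eqn:N-prime}. The term $1$ in the parentheses contributes a real number to the inner product, and so it drops out. Since $2\cos^2\lambda\omega=1+\cos2\lambda\omega$, we obtain
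\[
N'(t)=-\frac\varepsilon r\Big(\int f\eta_t\sin\theta_t\,(1+\cos2\lambda\omega)\,|w(t)|^2\,dy+O(\gamma+\varepsilon)\Big).
\]
The weight $f\eta_t\sin\theta_t$ has gradient $O(\gamma\lambda)$. By~\eqref{eqn:osc}, the part of the integral containing $\cos2\lambda\omega$ is $O(\gamma+\varepsilon)$. In the remaining part we replace $|w(t)|^2dy$ by $d\nu_w$. By~\eqref{eqn:transport} and $G(\tau)\lesssim\sqrt\tau$, this costs $O(\gamma\lambda t^{-1/2})=O(\gamma)$. Integrating over $I_j$, substituting $t=r\tau$ and recalling~\eqref{eqn:b}, we find
\begin{equation}\label{eqn:inside}
N(t_j^+)-N(t_j^-)=\varepsilon\int fb\,d\nu_w+O(\varepsilon\gamma+\varepsilon^2).
\end{equation}

\emph{After the layer.} The function $N$ is constant between $t_j^+$ and $t'=t_{j+1}^-$, because $W$ vanishes there. We have $|\nabla m|\lesssim\lambda$ and $G(t')\lesssim(\gamma+\varepsilon)\lambda$. The second bound in~\eqref{eqn:M}, together with~\eqref{eqn:transport} and~\eqref{eqn:G-tail}, gives
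\begin{equation}\label{eqn:after}
\Big|N(t')-\int m\,d\nu_w\Big|\lesssim\lambda\Big(\frac{G(t')}{t'}+\int_{t'}^\infty\frac{h(\tau)}\tau\,d\tau\Big)
\lesssim(\gamma+\varepsilon)\frac{\lambda^2}{\lambda_{j+1}^2}+\sum_{k>j}\varepsilon_k\frac\lambda{\lambda_k}.
\end{equation}
All the errors in~\eqref{eqn:before}, \eqref{eqn:inside} and~\eqref{eqn:after} are $O(\delta_j)$. Adding the three estimates proves the proposition.
\end{proof}

\section{Singular asymptotic velocity under a second derivative bound}\label{sec:second}

\subsection{The potential}

Assume that $\int_1^\infty rg\,dr=\infty$, so that $\sum_n4^ng(2^{n+1})=\infty$. Let $(\kappa_j)$ be a sequence with values in $\{1,\frac12,\frac13,\dots\}$ that takes each value infinitely often. We choose finite sets $J_j$ of positive integers inductively. Given $J_1,\dots,J_{j-1}$, let
\[
\Gamma_j=1+\sum_{l<j}\sum_{n\in J_l}2^n,\qquad\Lambda_j=2^j\Gamma_j .
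\]
Since the series above diverges, we can choose a finite set $J_j\subset\{n:2^n\ge\Lambda_j^3\}$ and numbers $a_n$ such that
\[
0\le a_n\le\min\{j^{-1},\,c_04^ng(2^{n+1})\}\quad(n\in J_j),\qquad\sum_{n\in J_j}a_n=\kappa_j .
\]
Note that $\Lambda_{j+1}\ge\Lambda_j^3$. With $\eta$ as before and $\omega(x)=x_1/|x|$, define
\begin{equation}\label{eqn:V-second}
V(x)=\sum_j\frac{1+\cos\Lambda_j\omega(x)}{\Lambda_j^2}\sum_{n\in J_j}a_n\,\eta(2^{-n}|x|).
\end{equation}
On the shell $2^n<|x|<2^{n+1}$ with $n\in J_j$, we have
\[
|V|\lesssim\Lambda_j^{-2},\qquad|\nabla V|\lesssim a_n2^{-n}\Lambda_j^{-1},\qquad|\nabla^2V|\lesssim a_n4^{-n}.
\]
Hence $|\nabla^2V|\le g(|x|)$ if $c_0$ is small. The integral in~\eqref{eqn:V-cond} is $O(\sum_j\kappa_j/\Lambda_j)$, which is finite.

Take $K$, $K_0$ and $W=\tilde\chi(y)V(ty)$ as in Section~\ref{sec:first}. The term of $W$ with index $n$ vanishes unless $2^n/C_0\le t\le C_02^n$. Put $t_j=2^{\min J_j}/C_0$. For large $j$, the blocks $J_l$ with $l<j$ do not contribute to $W$ at times $t\ge t_j$, and
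\begin{equation}\label{eqn:h-second}
G(t_j)\lesssim\Gamma_j,\qquad\sup_{t\ge t_j}h(t)\lesssim\frac1{j\Lambda_j},\qquad\int_{t_j}^\infty\frac{h(t)}t\,dt\lesssim\frac1{\Lambda_j}.
\end{equation}
In particular, $W$ is an exterior potential.

\begin{proposition}\label{prop:block}
Let $\zeta$ be smooth and supported in $K_0$, with $0\le\zeta\le1$. There is a constant $C$ such that, for every $u_0\in L^2$,
\begin{equation}\label{eqn:block}
\Big|\int\zeta\cos\Lambda_j\omega\,d\mu_{u_0}+\frac{\kappa_j}2\int\zeta|\nabla\omega|^2\,d\mu_{u_0}\Big|\le C\kappa_j^2\norm{u_0}^2+o(1)\qquad(j\to\infty).
\end{equation}
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:second}}

Assume Proposition~\ref{prop:block}, and suppose that $P^+$ is not purely singular. Applying a spectral projection of $P^+$, we find $u_0\ne0$ such that $\mu_{u_0}$ is absolutely continuous. Since $\nabla\omega\ne0$ on $K_0$, the first integral in~\eqref{eqn:block} tends to zero by the Riemann--Lebesgue lemma. Passing to the limit along the indices with $\kappa_j=1/N$ gives
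\[
\int\zeta|\nabla\omega|^2\,d\mu_{u_0}\le\frac{2C}N\norm{u_0}^2\qquad\text{for every }N .
\]
Hence this integral vanishes. As $K$, $K_0$ and $\zeta$ are arbitrary, $\mu_{u_0}$ is carried by the null set $\R e_1$. This forces $u_0=0$, a contradiction. \qed

\subsection{The effect of a block of layers}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Let $w$ be an exterior solution with $w(1)\in H^1$, and set $L_w=\limsup_{t\to\infty}\norm{w(t)}_{L^2(K)}^2$. It suffices to prove~\eqref{eqn:block} with $\nu_w$ and $L_w$ in place of $\mu_{u_0}$ and $\norm{u_0}^2$, and with $C$ independent of $w$. Indeed, by continuity in total variation the estimate then extends to all exterior solutions. It passes to $u_0\in H^2$ by Proposition~\ref{prop:compare}, and then to all $u_0\in L^2$.

Let $f$ range over a $C^4$-bounded set of smooth real functions supported in $K_0$, and let $k\in\{1,2\}$. We apply Lemma~\ref{lem:virial} on $[t_j,t]$ with $z_1=z_2=w$ and $\phi=f\cos k\Lambda_j\omega$. Below, $o(1)$ denotes a quantity that tends to zero as $j\to\infty$, uniformly in $f$ and in $t\ge t_j$.

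By~\eqref{eqn:growth}, $\norm{\nabla w(t)}\lesssim\Gamma_j+\int_{t_j}^th$. Using~\eqref{eqn:h-second} and $t_j\gtrsim\Lambda_j^3$, we get
\[
\Big|\langle w(t),A_\phi w(t)\rangle-\int\phi|w(t)|^2\,dy\Big|\lesssim\frac{\Lambda_j\norm{\nabla w(t)}}t\lesssim\frac{\Lambda_j\Gamma_j}{t_j}+\frac1j=o(1).
\]
At the initial time, \eqref{eqn:osc} gives $\int\phi|w(t_j)|^2dy=O(\Gamma_j/\Lambda_j)=o(1)$. By Hardy's inequality, the time integral of the first line of~\eqref{eqn:virial} is at most a constant times
\[
\int_{t_j}^\infty\frac{\Lambda_j^2\norm{\nabla w}^2+\Lambda_j^4}{\tau^3}\,d\tau
\lesssim\frac{\Lambda_j^2\Gamma_j^2+\Lambda_j^4}{t_j^2}+\Lambda_j^2\int_{t_j}^\infty\frac{h(\tau)^2}\tau\,d\tau=o(1).
\]

It remains to consider the term $-\tau^{-1}\int\nabla\phi\cdot\nabla W\,|w|^2dy$. The blocks $J_l$ with $l>j$ contribute $O(\Lambda_j/\Lambda_{j+1})$ to its time integral. In the block $J_j$, the terms in which at least one of the two derivatives misses the cosine contribute $O(\Lambda_j^{-1})$. Writing $f_{n,\tau}=f\,|\nabla\omega|^2\,\eta(2^{-n}\tau|y|)$, we arrive at
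\begin{equation}\label{eqn:harmonics}
\begin{split}
&\int f\cos(k\Lambda_j\omega)\,|w(t)|^2\,dy\\
&\qquad=-k\sum_{n\in J_j}a_n\int_{t_j}^t\!\int f_{n,\tau}\sin(k\Lambda_j\omega)\sin(\Lambda_j\omega)\,|w(\tau)|^2\,dy\,\frac{d\tau}\tau+o(1).
\end{split}
\end{equation}

For each $n$, the $\tau$-integral extends over a set of bounded logarithmic length. The case $k=2$ therefore gives
\begin{equation}\label{eqn:second-harmonic}
\Big|\int f\cos(2\Lambda_j\omega)\,|w(t)|^2\,dy\Big|\le C\kappa_jL_w\norm f_{L^\infty}+o(1),
\end{equation}
with $C$ independent of $w$.

Now take $k=1$ and $f=\zeta$ in~\eqref{eqn:harmonics}, let $t\to\infty$, and write $2\sin^2\Lambda_j\omega=1-\cos2\Lambda_j\omega$. The functions $\zeta_{n,\tau}$ form a bounded set in $C^4$. By~\eqref{eqn:second-harmonic}, the terms containing $\cos2\Lambda_j\omega$ contribute at most $C\kappa_j^2L_w+o(1)$. In the remaining terms, \eqref{eqn:transport} lets us replace $|w(\tau)|^2dy$ by $d\nu_w$ with an error $o(1)$. Finally, the normalization of $\eta$ gives
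\[
\sum_{n\in J_j}a_n\int_{t_j}^\infty\zeta_{n,\tau}\,\frac{d\tau}\tau=\kappa_j\,\zeta|\nabla\omega|^2 .
\]
This proves the required estimate for $\nu_w$.
\end{proof}

\section{Non-existence of modified wave operators}\label{sec:no-WO}

\begin{proof}[Proof of Corollary~\ref{cor:no-WO}]
Since $x\cdot\nabla\omega=0$, both~\eqref{eqn:V-first} and~\eqref{eqn:V-second} satisfy $(x\cdot\nabla)^kV\to0$ at infinity for $k=0,1,2$. For smooth potentials with this property, $H$ has no positive eigenvalues~\cite[Theorem~XIII.58]{RS} and no singular continuous spectrum~\cite{Mo}. Since $V\ge0$, it has no eigenvalues in $(-\infty,0]$ either. So $H$ is purely absolutely continuous, and $\mu_{u_0}(\{0\})=0$ for every $u_0$.

We claim that $|\hat u(t)|^2d\xi$, like $|v(t)|^2dy$, converges to $\mu_{u_0}$. By density we may take $u_0\in H^2$. Given $\epsilon>0$, choose an annulus $K$ and a smooth cutoff $\chi_1$ supported in $K$ such that $\limsup_{t\to\infty}\norm{(1-\chi_1)v(t)}<\epsilon$. By Proposition~\ref{prop:compare} and density, there is an exterior solution with $w(1)\in H^1$ such that $\norm{v(t)-\chi_1w(t)}<2\epsilon$ for large $t$.

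By~\eqref{eqn:G-tail} and~\eqref{eqn:growth}, $\norm{\nabla(\chi_1w(t))}=o(t)$. So~\eqref{eqn:M} shows that $|M_t^{-1}\chi_1w|^2-|\chi_1w|^2$ tends vaguely to zero. Letting $\epsilon\to0$ and using~\eqref{eqn:Fourier} proves the claim. The total masses agree, so the convergence holds against all bounded continuous functions.

Since $\mu_{u_0}$ is singular, it is carried by open sets $O$ of arbitrarily small Lebesgue measure. The complement of such a set is closed and has $\mu_{u_0}$-measure zero. Therefore
\[
\norm{\hat u(t)}_{L^2(\R^d\setminus O)}+\norm{v(t)}_{L^2(\R^d\setminus O)}\to0 .
\]
For any $a\in L^2$, it follows that
\[
\limsup_{t\to\infty}\int|a|\,\big(|\hat u(t)|+|v(t)|\big)\,dy\le2\norm{u_0}\,\norm a_{L^2(O)} .
\]
The right side can be made arbitrarily small, so the left side is zero.

Now $|\langle u_0,e^{itH}e^{-iS(t,p)}u_+\rangle|\le\int|\hat u(t)||\hat u_+|\,d\xi$, which proves~\eqref{eqn:weak-zero}. The operators in~\eqref{eqn:weak-zero} are unitary, so they converge strongly on no nonzero vector. Finally, \eqref{eqn:position-form} would imply that $|v(t)|\to|a|$ in $L^2$. Then $\norm a^2=\lim\int|a||v(t)|\,dy=0$, and hence $u_0=0$.
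\end{proof}

\end{document}
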